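\documentclass[11pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\Id}{\mathrm{Id}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\sprod}[2]{\langle {#1}, {#2} \rangle}
\newcommand{\norm}[1]{\lVert {#1} \rVert}
\newcommand{\abs}[1]{\lvert {#1} \rvert}
\newcommand{\sigmaP}{\sigma_{\mathrm{p}}}

\title[Generalised eigenvectors of block Jacobi matrices]
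{A short proof of the asymptotics of generalised eigenvectors of block Jacobi matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of \'Swiderski's uniform two-sided estimate for generalised eigenvectors of
block Jacobi matrices with operator entries of bounded variation. It rests on a one-line identity for
the increment of a Tur\'an determinant over a full period. The same argument yields his criterion for
complete indeterminacy. A condensed proof of his criterion for continuous spectrum is included.
\end{abstract}

\maketitle

\section{Introduction}

Let $\calH \neq \{0\}$ be a complex Hilbert space of any dimension. For $n \geq 0$ let $a_n$ and
$b_n$ be bounded operators on $\calH$, with $a_n$ boundedly invertible and $b_n = b_n^*$. The matrix
\[
  \calA =
  \begin{pmatrix}
    b_0   & a_0   &        &        \\
    a_0^* & b_1   & a_1    &        \\
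          & a_1^* & b_2    & \ddots \\
          &       & \ddots & \ddots
  \end{pmatrix}
\]
acts on all $\calH$-valued sequences. Its restriction to finitely supported sequences is symmetric in
$\ell^2 = \ell^2(\NN; \calH)$, and the closure $A$ of this restriction is the \emph{block Jacobi
matrix}. By \cite[Theorem VII.2.9]{Ber}, the Carleman condition
\begin{equation} \label{eq:carleman}
  \sum_{n=0}^\infty \frac{1}{\norm{a_n}} = \infty
\end{equation}
implies that $A$ is self-adjoint. A \emph{generalised eigenvector} for $z \in \CC$ is a non-zero
solution $(u_n : n \geq 0)$ of
\begin{equation} \label{eq:rec}
  a_{n-1}^* u_{n-1} + b_n u_n + a_n u_{n+1} = z u_n, \qquad (n \geq 1).
\end{equation}

In \cite{Sw} \'Swiderski obtained spectral information on $A$ from the size of these solutions. His
results have since been used in the study of absolutely continuous spectrum \cite{MS} and of
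self-adjoint extensions of light-matter Hamiltonians \cite{FKBL}. The aim of this note is to simplify
their proofs, above all that of Theorem~\ref{thm:2} below. Theorems \ref{thm:1}--\ref{thm:4} are all
due to \'Swiderski. They keep the hypotheses, conclusions and numbers that they have in \cite{Sw}.
The notation is explained in Section~\ref{sec:prelim}.

The first result concerns continuous spectrum. It is a case of the more flexible
Theorem~\ref{thm:4}, stated in Section~\ref{sec:comm}.

\begin{theorem} \label{thm:1}
Suppose that $\norm{a_n^{-1}} \to 0$, $\norm{a_n^{-1} b_n} \to 0$ and
\[
  \sum_{n=1}^\infty
  \frac{\norm{[a_{n+1} a_{n+1}^* - a_n^* a_n]^-} + \norm{a_n b_{n+1} - b_n a_n}}{\norm{a_n}^2}
  < \infty,
  \qquad
  \sum_{n=0}^\infty \frac{1}{\norm{a_n}^2} = \infty.
\]
Then $A$ is self-adjoint. If in addition $a_n / \norm{a_n}$ converges to an invertible operator $C$,
then $\sigma(A) = \RR$ and $\sigmaP(A) = \emptyset$.
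\end{theorem}

The main theorem determines the size of every generalised eigenvector, for bounded and unbounded
entries alike.

\begin{theorem} \label{thm:2}
Let $N \geq 1$ be an integer, and suppose that
\begin{equation} \label{eq:bv}
  \calV_N(a_n^{-1} : n \geq 0) + \calV_N(a_n^{-1} b_n : n \geq 0)
  + \calV_N(a_n^{-1} a_{n-1}^* : n \geq 1) < \infty.
\end{equation}
Let $(T_n)$, $(Q_n)$, $(R_n)$, $(C_n)$ be $N$-periodic sequences of bounded operators, with every
$C_n$ invertible, such that
\begin{equation} \label{eq:limits}
  a_n^{-1} - T_n \to 0, \quad
  a_n^{-1} b_n - Q_n \to 0, \quad
  a_n^{-1} a_{n-1}^* - R_n \to 0, \quad
  \frac{a_n}{\norm{a_n}} - C_n \to 0.
\end{equation}
For $z \in \CC$ put
\[
  \calF(z) = \Re \left[
  \begin{pmatrix} 0 & -C_{N-1} \\ C_{N-1}^* & 0 \end{pmatrix}
  \prod_{i=0}^{N-1}
  \begin{pmatrix} 0 & \Id \\ -R_i & z T_i - Q_i \end{pmatrix}
  \right],
\]
and let $\Lambda$ consist of those $\lambda \in \RR$ for which $\calF(\lambda)$ is strictly positive
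or strictly negative. Then for each compact $K \subset \Lambda$ there are $c_1, c_2 > 0$ such that
\begin{equation} \label{eq:main}
  c_1 \big( \norm{u_0}^2 + \norm{u_1}^2 \big)
  \leq \norm{a_n} \big( \norm{u_{n-1}}^2 + \norm{u_n}^2 \big)
  \leq c_2 \big( \norm{u_0}^2 + \norm{u_1}^2 \big)
\end{equation}
for all $n \geq 1$ and all generalised eigenvectors $u$ associated with points of $K$.
\end{theorem}

Under \eqref{eq:carleman} it follows that $\sigmaP(A) \cap \Lambda = \emptyset$ and
$\overline{\Lambda} \subset \sigma(A)$. Otherwise $A$ is completely indeterminate.

\begin{theorem} \label{thm:3}
In the setting of Theorem~\ref{thm:2}, suppose that $\Lambda \neq \emptyset$ and that
\eqref{eq:carleman} fails. Then \eqref{eq:main} holds for each compact $K \subset \CC$, and
$\ker[A^* - z \Id] \simeq \calH$ for all $z \in \CC$. In particular, $A$ is not self-adjoint and
admits self-adjoint extensions.
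\end{theorem}

As in \cite{Sw}, we show that a Tur\'an determinant, which is a quadratic expression in $u$, stays
away from zero and infinity. For scalar entries this method goes back to M\'at\'e and Nevai \cite{MN}
and to Geronimo and Van Assche \cite{GVA}. It was applied to unbounded entries in \cite{Cl, ST1}, and
to complex entries in \cite{Sw2}. The only proof of Theorems \ref{thm:2} and \ref{thm:3} for operator
entries that we know is the one in \cite[Section 6]{Sw}. There the determinant is followed one index
at a time. This requires a long block matrix computation of the increment, and a proof that the
underlying form is definite in every residue class modulo $N$. The latter in turn uses the limits of
$\norm{a_n}/\norm{a_{n-1}}$ and the inverses of the $R_n$.

Two observations remove these steps. Write $v_n = (u_{n-1}, u_n)^t$, let $X_m$ be the transfer matrix
taking $v_m$ to $v_{m+N}$, and let $J_m$ be the matrix of the Wronskian. We use
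\[
  S_m = \Re \sprod{J_m v_{m+N}}{v_m},
\]
whereas \cite{Sw} has $J_{m+N}$ in place of $J_m$. The first observation is that, with this choice
and for real $z$, conservation of the Wronskian gives at once
\begin{equation} \label{eq:intro}
  S_{m+N} - S_m = \Re \sprod{J_{m+N} (X_{m+N} - X_m) v_{m+N}}{v_{m+N}}.
\end{equation}
So we may stay on the multiples of $N$, where definiteness is the hypothesis. The second observation
is that definiteness also forces $\norm{v_{m+N}} \geq \delta \norm{v_m}$ for some $\delta > 0$. This
inequality traps every other index between the two neighbouring multiples of $N$.

Conservation of the Wronskian is classical. A form of it appears in \cite[Section~6.1]{Sw}, where it
serves only to carry definiteness between residue classes. Formula \eqref{eq:intro} is a discrete
counterpart of the classical energy identity $\frac{d}{dt} \sprod{Hx}{x} = \sprod{\dot{H} x}{x}$ for
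a Hamiltonian system $J \dot{x} = H(t) x$. For scalar entries, a single residue class was already
used in \cite{ST2}, by diagonalising $2 \times 2$ transfer matrices. For Theorems \ref{thm:1} and
\ref{thm:4} the gain is smaller: we keep the argument of \cite[Section 4]{Sw} and replace its matrix
calculations by two substitutions.

Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:gev} contains two standard facts
about generalised eigenvectors. Theorems \ref{thm:4} and \ref{thm:1} are proved in
Section~\ref{sec:comm}. Theorems \ref{thm:2} and \ref{thm:3} are proved together in
Section~\ref{sec:turan}, which is independent of Section~\ref{sec:comm}. No result of \cite{Sw} is
assumed.

\section{Preliminaries} \label{sec:prelim}

Limits of operators are taken in norm. We write $\Re X = (X + X^*)/2$, so that
$\sprod{(\Re X) v}{v} = \Re \sprod{Xv}{v}$. A self-adjoint $X$ is \emph{strictly positive} if
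$X \geq \delta \Id$ for some $\delta > 0$, and \emph{definite} if $X$ or $-X$ is strictly positive.
Its negative part is $X^- = (\abs{X} - X)/2$; thus $X \geq -\norm{X^-} \Id$. The spectrum and the set
of eigenvalues are denoted by $\sigma$ and $\sigmaP$.

Products are ordered as $\prod_{i=p}^{q} X_i = X_q \cdots X_p$, and an empty product is $\Id$. The
total $N$-variation of a sequence is $\calV_N(x_n : n \geq p) = \sum_{n \geq p} \norm{x_{n+N} - x_n}$.

\section{Generalised eigenvectors and the Wronskian} \label{sec:gev}

For $n \geq 1$ set
\[
  v_n = \begin{pmatrix} u_{n-1} \\ u_n \end{pmatrix}, \quad
  B_n(z) = \begin{pmatrix} 0 & \Id \\ -a_n^{-1} a_{n-1}^* & a_n^{-1} (z \Id - b_n) \end{pmatrix},
  \quad
  J_n = \begin{pmatrix} 0 & -a_{n-1} \\ a_{n-1}^* & 0 \end{pmatrix}.
\]
Then \eqref{eq:rec} reads $v_{n+1} = B_n(z) v_n$, and $\norm{J_n} = \norm{a_{n-1}}$. Each $B_n(z)$ is
invertible, because \eqref{eq:rec} can be solved for $u_{n-1}$. Hence $v_n \neq 0$ for every
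generalised eigenvector and every $n \geq 1$. We often omit the argument $z$.

The following is Green's formula. For real $z$ it says that the Wronskian is conserved.

\begin{lemma} \label{lem:green}
Let $\Pi$ be the orthogonal projection of $\calH \oplus \calH$ onto the second summand. Then
$B_n^* J_{n+1} B_n = J_n + (\overline{z} - z) \Pi$.
\end{lemma}
\begin{proof}
The product of $B_n^*$ and $J_{n+1} B_n$ is
\[
  \begin{pmatrix}
    0 & -a_{n-1} (a_n^*)^{-1} \\ \Id & (\overline{z} \Id - b_n) (a_n^*)^{-1}
  \end{pmatrix}
  \begin{pmatrix} a_{n-1}^* & b_n - z \Id \\ 0 & a_n^* \end{pmatrix}
  =
  \begin{pmatrix} 0 & -a_{n-1} \\ a_{n-1}^* & (\overline{z} - z) \Id \end{pmatrix}.
  \qedhere
\]
\end{proof}

We pass from solutions to spectra as in \cite[Section 3]{Sw}.

\begin{proposition} \label{prop:spec}
Let $z \in \CC$.
\begin{enumerate}[(i)]
  \item If no generalised eigenvector for $z$ lies in $\ell^2$, then
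  $z \in \sigma(A^*) \setminus \sigmaP(A^*)$.
  \item If all of them lie in $\ell^2$, then $\ker[A^* - z \Id] \simeq \calH$.
\end{enumerate}
\end{proposition}
\begin{proof}
Pairing with finitely supported sequences shows that $A^*$ is the restriction of $\calA$ to
$\{ x \in \ell^2 : \calA x \in \ell^2 \}$.

(i) If $(A^* - z \Id) u = (h, 0, 0, \ldots)$, then $u \in \ell^2$ solves \eqref{eq:rec}, so $u = 0$
and $h = 0$. Thus $A^* - z \Id$ is injective and not surjective.

(ii) The solutions of $\calA u = z u$ are the solutions of \eqref{eq:rec} with
$u_1 = a_0^{-1} (z \Id - b_0) u_0$. Hence $u \mapsto u_0$ is a bounded bijection of the closed
subspace $\ker[A^* - z \Id]$ onto $\calH$. By the open mapping theorem it is an isomorphism.
\end{proof}

\section{The commutator criterion} \label{sec:comm}

\begin{theorem} \label{thm:4}
Let $(\alpha_n : n \geq 0)$ be non-zero bounded operators on $\calH$. Put
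$\beta_n = a_{n-1}^{-1} \alpha_{n-1} a_n$ and $\rho_n = \norm{\alpha_n a_n^*}$. Suppose that
$\sum_n 1/\rho_n = \infty$ and that
\[
  \gamma_n = \frac{
  \norm{[\Re(\alpha_{n+1} a_{n+1}^* - a_n^* \beta_n)]^-} + \norm{\beta_n - \alpha_n}
  + \norm{\alpha_n b_{n+1} - b_n \beta_n}}{\rho_n}, \qquad (n \geq 1),
\]
is summable. Let $\Lambda'$ consist of those $\lambda \in \RR$ for which
\[
  Z_n(\lambda) = \frac{1}{\rho_n} \Re
  \begin{pmatrix}
    \alpha_n a_n^* & -(\lambda \Id - b_n) \beta_n \\ 0 & a_n^* \beta_n
  \end{pmatrix}
\]
converges to a strictly positive operator. Then $\sigmaP(A^*) \cap \Lambda' = \emptyset$ and
$\overline{\Lambda'} \subset \sigma(A^*)$.
\end{theorem}
\begin{proof}
Let $u$ be a generalised eigenvector for $\lambda \in \Lambda'$, and put
\[
  P_n = \Re \big[ \sprod{\alpha_n a_n^* u_n}{u_n}
  - \sprod{\alpha_{n-1} a_n u_{n+1}}{u_{n-1}} \big].
\]
The last product equals $\sprod{\beta_n u_{n+1}}{a_{n-1}^* u_{n-1}}$. Use \eqref{eq:rec} to eliminate
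$a_{n-1}^* u_{n-1}$ from $P_n$, and $a_{n+1} u_{n+2}$ from $P_{n+1}$:
\begin{align*}
  P_n &= \Re \big[ \sprod{\alpha_n a_n^* u_n}{u_n}
  - \sprod{(\lambda \Id - b_n) \beta_n u_{n+1}}{u_n}
  + \sprod{a_n^* \beta_n u_{n+1}}{u_{n+1}} \big], \\
  P_{n+1} &= \Re \big[ \sprod{\alpha_n a_n^* u_n}{u_n}
  - \sprod{\alpha_n (\lambda \Id - b_{n+1}) u_{n+1}}{u_n}
  + \sprod{\alpha_{n+1} a_{n+1}^* u_{n+1}}{u_{n+1}} \big].
\end{align*}
The first line equals $\rho_n \sprod{Z_n(\lambda) v_{n+1}}{v_{n+1}}$. So for some $c > 0$ and all
large $n$ we have $c^{-1} P_n \leq \rho_n \norm{v_{n+1}}^2 \leq c P_n$. Subtracting the two lines, we
get for such $n$
\[
  P_{n+1} - P_n \geq -(1 + \abs{\lambda}) \gamma_n \rho_n \norm{v_{n+1}}^2
  \geq -c (1 + \abs{\lambda}) \gamma_n P_n.
\]
Since $P_n > 0$ and $\sum_n \gamma_n < \infty$, this gives $\liminf_n P_n > 0$. Therefore
$\norm{v_{n+1}}^2$ is eventually at least a positive multiple of $1/\rho_n$, and $u \notin \ell^2$.
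Now apply Proposition~\ref{prop:spec}(i) and the closedness of $\sigma(A^*)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Since $\norm{a_n} \to \infty$, the divergence of $\sum_n \norm{a_n}^{-2}$ implies
\eqref{eq:carleman}, so $A = A^*$. Take $\alpha_n = a_n$. Then $\beta_n = a_n$ and
$\rho_n = \norm{a_n}^2$, and the series conditions of Theorem~\ref{thm:4} are the assumed ones. The
off-diagonal entries of $Z_n(\lambda)$ have norm at most
$\abs{\lambda} \norm{a_n^{-1}} + \norm{a_n^{-1} b_n}$. Hence $Z_n(\lambda) \to CC^* \oplus C^*C$ for
all real $\lambda$, and $\Lambda' = \RR$.
\end{proof}

\section{Tur\'an determinants} \label{sec:turan}

Assume the hypotheses of Theorem~\ref{thm:2}. We prove \eqref{eq:main} for every non-empty compact
$K \subset \CC$ such that
\begin{equation} \label{eq:K}
  \calF(z) \text{ is definite for all } z \in K,
  \qquad \text{and} \qquad
  \sum_{n=0}^\infty \frac{\max_{z \in K} \abs{\Im z}}{\norm{a_n}} < \infty.
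\end{equation}
Throughout, $u$ is a generalised eigenvector for some $z \in K$, and \emph{$m$ is a positive multiple
of $N$}. Constants do not depend on $u$, $z$ or the indices, and $x \asymp y$ means that $x/y$ lies
between two positive constants. Put
\[
  X_m = \prod_{n=m}^{m+N-1} B_n, \qquad
  S_m = \Re \sprod{J_m X_m v_m}{v_m}, \qquad
  E_m = \norm{a_{m-1}} \norm{v_m}^2,
\]
and note that $X_m v_m = v_{m+N}$. By \eqref{eq:limits} there is $L \geq 1$ with
$\norm{B_n(z)} \leq L$ for all $n \geq 1$ and $z \in K$. As $-a_n^{-1} a_{n-1}^*$ is an entry of
$B_n$, we obtain
\begin{equation} \label{eq:step}
  \norm{v_{n+1}} \leq L \norm{v_n}, \qquad \norm{a_{n-1}} \leq L \norm{a_n}.
\end{equation}

\subsection{Non-degeneracy}

By \eqref{eq:limits}, $\Re[J_m X_m(z)] / \norm{a_{m-1}} \to \calF(z)$ uniformly on $K$. The function
$z \mapsto \inf_{\norm{v} = 1} \abs{\sprod{\calF(z) v}{v}}$ is continuous and positive on $K$, so it
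has a positive minimum $2\delta$. Hence there is a multiple $M$ of $N$ such that for $m \geq M$
\begin{equation} \label{eq:nondeg}
  \delta E_m \leq \abs{S_m} \leq \norm{a_{m-1}} \norm{v_{m+N}} \norm{v_m} \leq L^N E_m.
\end{equation}
The first two inequalities also give
\begin{equation} \label{eq:back}
  \delta \norm{v_m} \leq \norm{v_{m+N}}, \qquad (m \geq M).
\end{equation}

\subsection{The increment over a period}

Let $D_m = X_m^* J_{m+N} X_m - J_m$. Applying Lemma~\ref{lem:green} $N$ times, we get
\[
  D_m = (\overline{z} - z) \sum_{n=m}^{m+N-1} Y_n^* \Pi Y_n,
  \qquad \text{where } Y_n = \prod_{j=m}^{n-1} B_j.
\]
Thus $\norm{D_m} \leq 2 N L^{2N} \abs{\Im z}$. In particular, $D_m = 0$ in the case of
Theorem~\ref{thm:2}.

\begin{lemma} \label{lem:incr}
We have
\[
  S_{m+N} - S_m = \Re \sprod{J_{m+N} (X_{m+N} - X_m) v_{m+N}}{v_{m+N}}
  + \Re \sprod{D_m v_{m+N}}{v_m}.
\]
\end{lemma}
\begin{proof}
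Since $v_{m+N} = X_m v_m$,
\[
  \Re \sprod{J_{m+N} X_m v_{m+N}}{v_{m+N}} = \Re \sprod{(J_m + D_m) v_{m+N}}{v_m}
  = S_m + \Re \sprod{D_m v_{m+N}}{v_m}.
\]
Subtract this from the definition of $S_{m+N}$.
\end{proof}

Lemma~\ref{lem:incr}, \eqref{eq:back} and \eqref{eq:nondeg} show that for $m \geq M$
\begin{equation} \label{eq:incr}
  \abs{S_{m+N} - S_m} \leq \varepsilon_m E_{m+N} \leq \delta^{-1} \varepsilon_m \abs{S_{m+N}},
\end{equation}
where
\[
  \varepsilon_m = \sup_{z \in K} \left( \norm{X_{m+N} - X_m}
  + \frac{\norm{D_m}}{\delta \norm{a_{m+N-1}}} \right).
\]
These numbers are summable over $m$. For the second term this is \eqref{eq:K}. For the first it
follows from \eqref{eq:bv} and the boundedness of $K$, since changing one factor at a time gives
\[
  \norm{X_{m+N} - X_m} \leq L^{N-1} \sum_{n=m}^{m+N-1} \norm{B_{n+N} - B_n}.
\]
Enlarge $M$ so that $\sum_{m \geq M} \varepsilon_m \leq \delta/2$. By \eqref{eq:incr}, the ratio
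$S_m / S_{m+N}$ differs from $1$ by at most $\varepsilon_m / \delta$. Multiplying these ratios gives
$1/2 \leq S_M / S_m \leq e^{1/2}$, and so by \eqref{eq:nondeg}
\begin{equation} \label{eq:multiples}
  E_m \asymp E_M, \qquad (m \geq M).
\end{equation}

\subsection{Asymptotics of generalised eigenvectors}

Given $n \geq M$, choose $m$ with $m \leq n < m + N$. By \eqref{eq:step} and \eqref{eq:back},
\begin{gather*}
  \delta L^{-N} \norm{v_m} \leq L^{-N} \norm{v_{m+N}} \leq \norm{v_n}
  \leq L^N \norm{v_m} \leq \delta^{-1} L^N \norm{v_{m+N}}, \\
  L^{-N} \norm{a_{m-1}} \leq \norm{a_n} \leq L^N \norm{a_{m+N-1}}.
\end{gather*}
Therefore
\[
  \delta^2 L^{-3N} E_m \leq \norm{a_n} \norm{v_n}^2 \leq \delta^{-2} L^{3N} E_{m+N},
\]
and \eqref{eq:multiples} yields $\norm{a_n} \norm{v_n}^2 \asymp E_M$ for all $n \geq M$.

The finitely many functions $B_n(z)^{\pm 1}$ with $1 \leq n < M$ are continuous, hence bounded on
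$K$. So $\norm{a_n} \norm{v_n}^2 \asymp \norm{v_1}^2$ for $1 \leq n \leq M$, and likewise
$E_M \asymp \norm{v_1}^2$. This proves \eqref{eq:main} under \eqref{eq:K}.

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Every compact $K \subset \Lambda$ is real, so it satisfies \eqref{eq:K}.
\end{proof}

If \eqref{eq:carleman} holds, the lower bound in \eqref{eq:main} shows that no generalised
eigenvector for $\lambda \in \Lambda$ lies in $\ell^2$. Proposition~\ref{prop:spec}(i) then gives the
spectral conclusions stated after Theorem~\ref{thm:2}.

\begin{proof}[Proof of Theorem~\ref{thm:3}]
Now $\sum_n 1/\norm{a_n} < \infty$, so $\norm{a_n} \to \infty$. Since the $C_n$ are invertible, the
operators $(a_n / \norm{a_n})^{-1}$ are uniformly bounded by \eqref{eq:limits}. Hence
$a_n^{-1} \to 0$, all $T_n$ vanish, and $\calF$ is constant on $\CC$. It is definite because
$\Lambda \neq \emptyset$. Thus every compact $K \subset \CC$ satisfies \eqref{eq:K}, and
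\eqref{eq:main} follows.

By the upper bound in \eqref{eq:main}, all generalised eigenvectors lie in $\ell^2$.
Proposition~\ref{prop:spec}(ii) gives $\ker[A^* - z \Id] \simeq \calH$ for all $z \in \CC$. So the
deficiency indices of $A$ are equal and non-zero, and the last assertion is von Neumann's extension
theorem.
\end{proof}

\begin{remark}
The proof of Theorem~\ref{thm:2} uses the last limit in \eqref{eq:limits} only along
$n \equiv N - 1 \pmod N$, and it does not use the invertibility of the $C_n$. Condition
\eqref{eq:bv} enters only through the convergence of $\sum_m \sup_K \norm{X_{m+N} - X_m}$.
\end{remark}

\end{document}
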